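# Automorphic cohomology of non-compact quotients of flag domains

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Invariant complexes
3. Invariant distribution vectors at a cusp
4. $\mathcal G$ is acyclic
5. Automorphic cohomology in rank one
6. The relative de Rham complex
7. Odd weight
8. Even weight

## 1 Introduction

Let $G$ be a connected linear semisimple Lie group, $K$ a maximal compact subgroup, and $X=G/K$. We write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the complexified Cartan decomposition. Let $D=G/L$ be a flag domain, that is, an open $G$-orbit in a flag manifold of $G_{\mathbb C}$ with isotropy group $L\subset K$. The period domains of Hodge theory are the main examples. Put $d=\dim_{\mathbb C}D$ and $s=\dim_{\mathbb C}K/L$. A homogeneous bundle $\mathcal E$ on $D$ is the restriction of a $G_{\mathbb C}$-equivariant holomorphic vector bundle. Its Serre dual is $\mathcal E^\vee=K_D\otimes\mathcal E^*$.

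Let $\Gamma\subset G$ be a torsion-free lattice. The automorphic cohomology groups $H^q(\Gamma\backslash D,\mathcal E)$ were introduced by Griffiths and Schmid [GS] as a substitute for holomorphic automorphic forms. If $\mathcal E$ is irreducible and sufficiently negative, for instance a high power of $K_D$, then $H^q(D,\mathcal E)$ vanishes for $q\ne s$ and realizes a discrete series representation for $q=s$ [S]. We call such bundles nondegenerate. They satisfy
$$H^s(\Gamma\backslash D,\mathcal E)=H^s(D,\mathcal E)^\Gamma .$$
This space is finite-dimensional if $\Gamma$ is cocompact. By the Koecher principle it is also finite-dimensional if $D$ is an irreducible Hermitian symmetric space of dimension greater than one. The following problem goes back to the work of Wells and Wolf [WW].

**Problem 1.1** *Suppose that $\Gamma$ is not cocompact. Is $H^s(D,\mathcal E)^\Gamma$ finite-dimensional for nondegenerate $\mathcal E$ when $D$ is not Hermitian symmetric? More generally, which of the groups $H^q(\Gamma\backslash D,\mathcal E)$ are finite-dimensional?*

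Finiteness is known under growth conditions. For integrable and square-integrable classes see Wallach–Wolf [WaW] and Williams [Wi]. In real rank one, Bunke and Olbrich [BO] proved that $\Gamma$-cohomology with coefficients in distribution vectors is finite-dimensional in all degrees. Without growth conditions, Shimura varieties can be treated by means of compactifications, as in Lan's higher Koecher principle [La]. In general, however, $\Gamma\backslash D$ is not algebraic [GRT], and only partial compactifications are available [KU], [Ca].

Our first result settles Problem 1.1 in real rank one, for all bundles and all degrees.

**Theorem 1.2** *Let $G$ be simple of real rank one, let $\Gamma$ be non-cocompact, and let $\mathcal E$ be any homogeneous bundle. Then $H^q(\Gamma\backslash D,\mathcal E)$ is Hausdorff for all $q$, and*
$$\dim H^q(\Gamma\backslash D,\mathcal E)=\infty\quad\Longleftrightarrow\quad \dim H^{d-1-q}(D,\mathcal E^\vee)=\infty .$$

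The right-hand side does not involve $\Gamma$. To make it explicit we define a number $c$ as follows.

- $c=m-1$ if $G$ is locally $SU(m,1)$ and $D\to X$ is holomorphic or antiholomorphic.
- $c=2m-2$ if $G$ is locally $Sp(m,1)$ and $D$ fibres holomorphically over the twistor space of $X$.
- $c=0$ in all other cases.

**Corollary 1.3** *If in addition $\mathcal E$ is nondegenerate, then $H^q(\Gamma\backslash D,\mathcal E)$ is finite-dimensional for $q<s+c$ and infinite-dimensional for $q=s+c$.*

So the first question in Problem 1.1 has a negative answer. The counterexamples include the period domains with Hodge numbers $(m,1,m)$ and the non-classical threefold $SU(2,1)/T$ studied by Carayol [Ca].

The closest earlier work in this direction concerns Poincaré series of exponential growth. They were constructed by Miatello and Wallach [MW] in rank one, and by Bruggeman and Miatello [BM] for the non-abelian Fourier terms of $SU(2,1)$. These series bear on the case $c=0$, $q=s$ of the corollary. They do not address the higher degrees.

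Our second result concerns period domains of arbitrary rank.

**Theorem 1.4** *Let $D$ be a connected component of the period domain of polarized Hodge structures, of any weight and Hodge numbers, on a rational vector space. Let $\Gamma\subset G$ be a neat arithmetic subgroup of the automorphism group of the polarization. Then $H^*(\Gamma\backslash D,\mathcal E)$ is finite-dimensional for all homogeneous bundles $\mathcal E$ if and only if $\Gamma\backslash D$ is compact.*

This is less precise than Theorem 1.2. The proof gives a finite list of bundles one of which has infinite-dimensional cohomology, and it does not say which one.

Theorem 1.2 is proved in Sections 2–5. The main step is Theorem 4.1: germs of rapidly decreasing solutions at the cusps depend exactly on the Harish-Chandra module that defines the equations. Sections 6–8 prove Theorem 1.4 by constructing cocycles and dual cycles, and can be read independently.

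## 2 Invariant complexes

In Sections 2–5, $\operatorname{Hom}$ and $\operatorname{Ext}$ refer to $(\mathfrak g,K)$-modules, and function spaces appearing as coefficients are replaced by their $K$-finite vectors.

For a finite-dimensional $K$-module $W$, the module $P_W=\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak k)}W^*$ is projective, and $\operatorname{Hom}(P_W,\mathcal F)=[\mathcal F\otimes W]^K$. Thus $\operatorname{Hom}(P_W,C^\infty(\Gamma\backslash G))$ is the space of sections of the bundle over $Y=\Gamma\backslash X$ associated with $W$. Homomorphisms between the modules $P_W$ correspond to invariant differential operators. In particular they have formal transposes.

The following reduction is essentially that of Schmid [S].

**Lemma 2.1** *For each homogeneous bundle $\mathcal E$ there is a complex $P_d\to\dots\to P_0$ of modules of the form $P_W$ with the following properties.*

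1. *For every torsion-free discrete $\Gamma$, the Dolbeault complex of $\mathcal E$ on $\Gamma\backslash D$ is homotopy equivalent to $\operatorname{Hom}(P_\bullet,C^\infty(\Gamma\backslash G))$. The maps and homotopies are continuous and preserve supports in $Y$.*
2. *The homology groups $V_q$ of $P_\bullet$ are Harish-Chandra modules, and $H^q(D,\mathcal E)$ is the maximal globalization of the dual of $V_q$.*

*For $\mathcal E^\vee$ one can take the transposed complex, with $q$ replaced by $d-q$.*

*Proof.* Let $E$ be the fibre of $\mathcal E$ and $\mathfrak u$ the nilradical of the isotropy algebra. The Dolbeault complex is $[C^\infty(\Gamma\backslash G)\otimes\Lambda^\bullet\mathfrak u^*\otimes E]^L$. Write $\bar\partial=\delta_0+\delta_1$, where $\delta_0$ preserves the degree in $\Lambda^\bullet(\mathfrak u\cap\mathfrak p)^*$ and $\delta_1$ raises it. Then $\delta_0$ is a Dolbeault operator along the compact fibres $K/L$ of $D\to X$.

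Fibrewise Hodge theory retracts the $\delta_0$-complex equivariantly onto a bundle of finite rank over $X$. Denote the inclusion, projection and homotopy by $\iota$, $p$ and $h$. Since $h\delta_1$ is nilpotent, the perturbation lemma gives a retraction of the $\bar\partial$-complex onto the same bundle, with differential $\sum_jp\,\delta_1(-h\delta_1)^j\iota$. This is an invariant differential operator on $X$. Assertion 1 follows, and transposition gives the statement about $\mathcal E^\vee$.

The construction can be carried out on each $K$-type. It therefore identifies the cohomology of $\operatorname{Hom}(P_\bullet,\mathcal F)$ with $H^*(\mathfrak u,\mathcal F\otimes E)^L$ for every $(\mathfrak g,K)$-module $\mathcal F$. By the Casselman–Osborne lemma [CO], these groups are annihilated by an ideal of finite codimension in $\mathcal Z(\mathfrak g)$ which does not depend on $\mathcal F$. Taking for $\mathcal F$ an injective module containing $V_q$, we see that the finitely generated module $V_q$ is $\mathcal Z(\mathfrak g)$-finite.

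Finally, for a Harish-Chandra module $V$ one has $\operatorname{Ext}^p(V,C^\infty(G))=0$ for $p>0$, and $\operatorname{Hom}(V,C^\infty(G))$ is the maximal globalization of its dual [KS]. $\Box$

## 3 Invariant distribution vectors at a cusp

Until the end of Section 5, $G$ is simple of real rank one and $\Gamma$ is not cocompact. Then $Y$ is the union of a compact set and finitely many cusps [GR]. Fix a cusp, with parabolic subgroup $P=MAN$. The group $\Gamma_P=\Gamma\cap P$ lies in $MN$. Its subgroup $\Gamma_N=\Gamma\cap N$ has finite index and is cocompact in $N$.

Let $V_\infty$ denote the smooth globalization of a Harish-Chandra module $V$. We use the Casselman–Wallach theorem ([C], [W, Ch. 11]) in the following form. The functor $V\mapsto V_\infty$ is exact, and the homomorphisms from $V$ to functions of moderate growth on $G$ are the maps $v\mapsto\ell(gv)$ with $\ell\in V_\infty'$. Put
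$$T(V)=\Big\{\ell\in(V_\infty')^{\Gamma_N}\ \Big|\ \int_{\Gamma_N\backslash N}\ell\circ n\,dn=0\Big\}.$$
This is the space of homomorphisms from $V$ to functions on $\Gamma_N\backslash G$ of moderate growth with vanishing constant term.

**Proposition 3.1** *The functor $T$ is exact.*

*Proof.* We use the Bruhat filtration, as Casselman, Hecht and Miličić [CHM] do for Whittaker vectors. Let $C_0$ be the space of smooth functions of mean zero on $\Gamma_N\backslash N$, and put
$$T_p(V)=H_p(\mathfrak n,C_0\hat\otimes V_\infty).$$
By Frobenius reciprocity $T(V)$ is the continuous dual of $T_0(V)$. All spaces involved are nuclear Fréchet spaces, so the functors $T_p$ have long exact sequences.

First let $I$ be induced from a finite-dimensional $P$-module $\sigma$. The manifold $G/P$ is the union of a copy of $N$ and one point. Borel's lemma gives an exact sequence of $N$-modules
$$0\to\mathcal S(N)\otimes\sigma\to I_\infty\to\varprojlim J_k\to0. \tag{1}$$
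Here $\mathcal S(N)$ is the Schwartz space, and $J_k$ is the space of $k$-jets at the point. The algebra $\mathfrak n$ acts nilpotently on $J_k$.

Nomizu's theorem [N] says that $H_*(\mathfrak n,C_0)=0$. Hence the chain complexes of the modules $C_0\otimes J_k$ are exact. So is their inverse limit, since the transition maps are surjective.

On Schwartz functions $N\to C_0$, the substitution $\Phi(n)\mapsto n^{-1}\Phi(n)$ turns the diagonal action into translation of the argument. By the Poincaré lemma for Schwartz forms, the homology of $C_0\hat\otimes\mathcal S(N)$ is therefore $C_0$ in degree zero and vanishes otherwise. Thus $T_p(I)=0$ for $p>0$, and $T_0(I)\cong C_0\otimes\sigma$. The open mapping theorem shows that this isomorphism is topological.

By Casselman's subrepresentation theorem every $V$ embeds in such an $I$. For $p>0$ we get $T_p(V)\cong T_{p+1}(I/V)$, so $T_p=0$ by descending induction on $p$. Hence $T_0$ is exact. Moreover $T_0(V)$ injects continuously into $T_0(I)$, so it is a Fréchet space. The proposition follows by passing to duals. $\Box$

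**Lemma 3.2** *If $V$ is irreducible and infinite-dimensional, then $T(V)^{\Gamma_P}$ is infinite-dimensional.*

*Proof.* Since $V/\mathfrak nV$ is finite-dimensional, so is $(V_\infty')^N$. It therefore suffices to consider $(V'_\infty)^{\Gamma_P}$. Embed the dual module $\tilde V$ in a principal series $I$ with irreducible $\sigma$. We regard the elements of $I_\infty$, and of the dual principal series $\tilde I_\infty$, as functions on $N$. They are paired by integration.

Fix a non-zero central element $Z\in\mathfrak n$. It acts nilpotently on the jet spaces in (1). So for any given $\nu$ and large $k$, the elements of $Z^kI_\infty$ and $Z^k\tilde I_\infty$ are $O(|n|^{-\nu})$, where $|n|$ is a homogeneous norm. We take $\nu$ larger than the homogeneous dimension of $N$.

No power of $Z$ annihilates $\tilde V$. Otherwise the variety of the annihilator would be an invariant subset of a hyperplane in $\mathfrak g^*$, hence zero, and $\tilde V$ would be finite-dimensional. Choose $0\neq\phi\in Z^{2k}\tilde V_\infty$. Let $\phi_\varepsilon$ be the composition of $\phi$ with the dilation of $N$ by $1/\varepsilon$. It is a multiple of an $A$-translate of $\phi$. Put
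$$\Phi_\varepsilon=\sum_{\gamma\in\Gamma_P}\gamma\phi_\varepsilon .$$
Moving $Z^k$ onto the test vector shows that the sum over $\Gamma_N$, and thus the whole sum, converges weakly in the dual of $\tilde I_\infty$. So $\Phi_\varepsilon\in(V_\infty')^{\Gamma_P}$.

The torsion-free group $\Gamma_P$ acts freely and properly on $N=MN/M$. On a bounded fundamental domain with the identity in its interior, $\Phi_\varepsilon-\phi_\varepsilon=O(\varepsilon^\nu)$ uniformly. As $\varepsilon\to0$, the supremum norm of $\Phi_\varepsilon$ on this domain tends to $\sup|\phi|$, while its $L^1$-norm tends to zero. This is impossible in a finite-dimensional space. $\Box$

## 4 $\mathcal G$ is acyclic

Let $\mathcal C=C_c^\infty(\Gamma\backslash G)$. Let $\mathcal S$ be the space of smooth functions on $\Gamma\backslash G$ all of whose $\mathcal U(\mathfrak g)$-derivatives decrease faster than any exponential of the distance. The quotient $\mathcal G=\mathcal S/\mathcal C$ is the module of rapidly decreasing germs at infinity.

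**Theorem 4.1** *Let $V$ be a Harish-Chandra module.*

1. *$\operatorname{Ext}^p(V,\mathcal S)$ is finite-dimensional for all $p$.*
2. *$\operatorname{Ext}^p(V,\mathcal G)=0$ for $p>0$.*
3. *$\operatorname{Hom}(V,\mathcal G)$ is infinite-dimensional if and only if $V$ is.*

*Proof.* Let $\Omega$ be the Casimir element, and let $B$ be a non-constant polynomial in $\Omega$ that annihilates $V$. We take two facts from Bunke and Olbrich.

First, $B$ is injective on $P_W$, and $P_W/BP_W$ is a Harish-Chandra module. Hence $V$ has a resolution by modules of this form. This is dual to the construction in [BO, §4].

Second, $\Omega-\mu$ has closed range on $[\mathcal S\otimes W]^K$ for each $\mu\in\mathbb C$ [BO, Lemma 7.4]. Its kernel and the annihilator of its range consist of automorphic forms, so they are finite-dimensional ([HC], [BO, §§7–8]). Thus $B$ is a Fredholm operator on this space.

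The groups $\operatorname{Ext}^*(P_W/BP_W,\mathcal S)$ are the kernel and cokernel of $B$. The spectral sequence of the resolution now gives assertion 1. Since $\mathcal C$ is dense in $\mathcal S$, the operator $B$ is surjective on $[\mathcal G\otimes W]^K$. So the resolution computes $\operatorname{Ext}^*(V,\mathcal G)$. Assertion 2 will follow once we know that $\operatorname{Hom}(\,\cdot\,,\mathcal G)$ is exact on Harish-Chandra modules.

Fix a cusp as in Section 3. Write $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$ and $A=\{a_r\}$, where $a_r$ acts on $\mathfrak n_i$ by $e^{ir}$ for $i=1,2$. We use coordinates $g=na_rk$. Let $\mathcal G_N$ be the module of germs at $r=+\infty$ of rapidly decreasing functions on $\Gamma_N\backslash G$. The summand of $\mathcal G$ belonging to the cusp consists of the invariants of the finite group $\Gamma_P/\Gamma_N$ in $\mathcal G_N$. It is therefore enough to prove exactness for $\mathcal G_N$.

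A section of the bundle associated with $W$ is a function of $r$ with values in $L^2(\Gamma_N\backslash N)\otimes W$. Let $\Delta_i=-\sum Z^2$, summed over an orthonormal basis of $\mathfrak n_i$. With suitable normalizations, the Iwasawa form of the Casimir operator is
$$e^{-\rho r}\,\Omega\,e^{\rho r}=\frac{d^2}{dr^2}-\Delta(r)-R(r),\qquad \Delta(r)=e^{2r}\Delta_1+e^{4r}\Delta_2 . \tag{2}$$
Here $\rho$ is a constant, and $R(r)$ is a combination of $1$ and the operators $e^{ir}Z$, $Z\in\mathfrak n_i$, with constant matrix coefficients. Hence
$$\|R(r)u\|\le C\big(\|u\|+\langle\Delta(r)u,u\rangle^{1/2}\big). \tag{3}$$

The operator $\Delta_1$ need not commute with $G$. The next lemma provides a substitute that does. For $SU(2,1)$ the projections are the Fourier term operators of [BM].

**Lemma 4.2** *There are operators $\Pi_j$ on functions on $\Gamma_N\backslash G$ and numbers $\Lambda_j$ with $\inf_j\Lambda_j>0$ such that the following holds.*

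1. *The $\Pi_j$ commute with the right action of $G$. On each level set of $r$ they are mutually orthogonal projections, and their sum projects onto the functions with vanishing constant term.*
2. *On $L^2(\Gamma_N\backslash N)\otimes W$ the operator $\Pi_j$ is independent of $r$. Its range $\mathcal H_j$ is finite-dimensional and stable under $\Delta_1$ and $\Delta_2$. There is a constant $C=C(W)$ with*
$$C^{-1}\Lambda_j^2\le\Delta_1+\Delta_2\le C\Lambda_j^2\quad\text{on }\mathcal H_j .$$

*Proof.* Decompose $L^2(\Gamma_N\backslash N)$ into irreducible representations $\eta$ of $N$. A function on $\Gamma_N\backslash G$ then splits into vector-valued components $f$ with $f(ng)=\eta(n)f(g)$. If $\eta$ is a non-trivial character, we take the projection onto this component and put $\Lambda=|d\eta|$.

If $\eta$ is infinite-dimensional, it has a central character $0\ne\psi\in\mathfrak n_2^*$, and $|\psi|$ is bounded below. We realize $\eta$ on the Fock space $\bigoplus_kS^k$ of $\mathfrak n_1$, for the complex structure defined by $\psi$. On the symmetric power $S^k$ the operators $\Delta_1$ and $\Delta_2$ are scalars comparable to $|\psi|(k+1)$ and $|\psi|^2$.

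The connected stabilizer $M_\psi$ of $\psi$ in $M$ acts on the Fock space by a representation $\omega$ with $\omega(m)\eta(n)\omega(m)^{-1}=\eta(mnm^{-1})$. Therefore
$$(m*f)(g)=\omega(m)f(m^{-1}g)$$
defines a unitary action of $M_\psi$ on the $\eta$-component, and this action commutes with $G$. We take its isotypic projections. To the type with highest weight $\tau$ we attach $\Lambda^2=|\psi|^2+|\psi||\tau|$.

On $f(a_r)$ the action is the tensor product of $\omega$ and $W$. For $SU(m,1)$, $Sp(m,1)$ and $F_{4(-20)}$, the group $M_\psi$ acts on $\mathfrak n_1$ as $U(m-1)$ on $\mathbb C^{m-1}$, as $Sp(m-1)U(1)$ on $\mathbb C^{2m-2}$, and as $SU(4)$ on $\mathbb C^4$. In each case $S^k$ is irreducible with highest weight $k\varpi$, where $\varpi\ne0$. If $\tau$ occurs in $S^k\otimes W$, then $\tau-k\varpi$ is a weight of $W$. So $k+1$ is comparable to $|\tau|+1$, and assertion 2 follows. $\Box$

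For $t\in\mathbb R$ we write $e^{t\Lambda}=\sum_je^{t\Lambda_j}\Pi_j$.

**Lemma 4.3** *For $w\in T(V)$ and $t\in\mathbb R$, the series $e^{t\Lambda}w$ converges for large $r$ and defines an element of $\operatorname{Hom}(V,\mathcal G_N)$. Every element of $\operatorname{Hom}(V,\mathcal G_N)$ is of this form.*

*Proof.* Choose a presentation $P_{W'}\to P_W\to V\to0$. A homomorphism defined on $V$ is then a section $f$ that satisfies an invariant system of equations. This system implies $Bf=0$, and the components $f_j=\Pi_jf$ satisfy the same system.

The vector $F=(f,\Omega f,\dots,\Omega^{\deg B-1}f)$ satisfies $\Omega F=JF$ for a constant matrix $J$. Put $u_j=e^{-\rho r}\Pi_jF$ and absorb $J$ into $R$. Then (2) becomes the ordinary differential equation
$$u_j''=(\Delta(r)+R(r))u_j \tag{4}$$
in a power of $\mathcal H_j$. All constants below are independent of $j$.

Suppose first that $f$ comes from $T(V)$, and put $h=\|u_j\|^2$. By (3) and Lemma 4.2 there are $r_1$ and $\kappa>0$ such that
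$$h''\ge2\operatorname{Re}\langle u_j'',u_j\rangle\ge\kappa^2e^{2r}\Lambda_j^2\,h\qquad(r\ge r_1).$$
If $h'$ were positive somewhere on $[r_1,\infty)$, then $h$ would grow faster than any exponential. So $h$ is non-increasing there, and the maximum principle gives
$$h(r+1)\le\exp(-\kappa e^r\Lambda_j)\,h(r_1)\qquad(r\ge r_1).$$
Hence for large $r$ the series $e^{t\Lambda}f$ converges in $L^2$ on the level sets, with norm $O(\exp(-\kappa'e^r))$ for some $\kappa'>0$. The sum solves the system. Apply interior estimates for the elliptic operator $B$ on unit balls of $X$. Such a ball covers its image in $\Gamma_N\backslash X$ at most $O(e^{Cr})$ times, so all derivatives decrease rapidly.

Conversely, let $f$ be a rapidly decreasing solution near $[r_0,\infty)$. Its constant term solves an ordinary differential equation with constant coefficients, and therefore vanishes. By (4) each $f_j$ extends to all $r\in\mathbb R$. The extension is real analytic, so it satisfies the whole system.

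Put $E_j=\|u_j'\|+(1+e^r\Lambda_j)\|u_j\|$. For $r\le r_0$, (3) and (4) give $|E_j'|\le C(1+e^r\Lambda_j)E_j$. Thus
$$E_j(r)\le e^{C'(r_0-r)+C'\Lambda_j}E_j(r_0)\qquad(r\le r_0).$$
Since $f$ is smooth, $\sum_jE_j(r_0)^2<\infty$. So for $t\geq C'$ the series $w=e^{-t\Lambda}f$ converges for all $r$, with norm $O(e^{C|r|})$. By interior estimates it has moderate growth. Hence $w\in T(V)$ and $f=e^{t\Lambda}w$. $\Box$

We return to Theorem 4.1. Let $V'\subset V$ and $f'\in\operatorname{Hom}(V',\mathcal G_N)$. Write $f'=e^{t\Lambda}w'$ with $w'\in T(V')$. By Proposition 3.1, $w'$ extends to some $w\in T(V)$. Then $e^{t\Lambda}w$ extends $f'$. This proves exactness, and with it assertion 2.

If $V$ is finite-dimensional, then $T(V)=0$ because $\Gamma_N$ is Zariski dense in $N$. So $\operatorname{Hom}(V,\mathcal G)=0$. For the converse, exactness allows us to assume that $V$ is irreducible. By analyticity $T(V)^{\Gamma_P}$ injects into $\operatorname{Hom}(V,\mathcal G)$, and Lemma 3.2 gives assertion 3. $\Box$

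## 5 Automorphic cohomology in rank one

*Proof of Theorem 1.2.* Let $(P_\bullet,\partial)$ be the complex of Lemma 2.1 for $\mathcal E^\vee$, with homology groups $V_q$. Write $(C^\bullet(\mathcal F),\delta)$ for $\operatorname{Hom}(P_\bullet,\mathcal F)$, and $H^q(\mathcal F)$ for its cohomology. By Theorem 4.1,
$$\dim H^q(\mathcal S)<\infty,\qquad H^q(\mathcal G)=\operatorname{Hom}(V_q,\mathcal G). \tag{5}$$
Moreover $H^q(\mathcal C)=H^q_c(\Gamma\backslash D,\mathcal E^\vee)$. The long exact sequence of $0\to\mathcal C\to\mathcal S\to\mathcal G\to0$ now yields
$$\dim H_c^{q+1}(\Gamma\backslash D,\mathcal E^\vee)=\infty\iff\dim V_q=\infty\iff\dim H^q(D,\mathcal E^\vee)=\infty . \tag{6}$$

Let $\mathcal T^\bullet$ be the transposed complex with coefficients in $C^\infty(\Gamma\backslash G)$. It computes $H^*(\Gamma\backslash D,\mathcal E)$. To apply Serre duality we must show that its differentials have closed range.

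**Lemma 5.1** *The cocycles in $C^{q+1}(\mathcal C)$ that annihilate all cocycles of $\mathcal T^\bullet$ span a finite-dimensional subspace of $H^{q+1}(\mathcal C)$.*

*Proof.* By (5) it suffices to consider those such cocycles $z$ that have the form $z=\delta u$ with $u\in C^q(\mathcal S)$. The germ of $u$ is a cocycle, and $[z]$ is the image of its class under the connecting homomorphism.

Choose a homomorphism $P_W\to P_q$ whose image is $\ker\partial$, and let $\Phi$ be the corresponding differential operator. By (5), the class of the germ of $u$ is determined by the germ of $\Phi u$. Let $B$ be a non-constant polynomial in $\Omega$ that annihilates $V_q$. Since $P_W$ is projective, there is an invariant differential operator $\Psi$ with $\Psi\delta=B\Phi$.

If $h$ is a smooth solution of $B^th=0$ on $Y$, then $\Psi^th$ is a cocycle of $\mathcal T^\bullet$. Thus $\Psi z$ annihilates $\ker B^t$. By Malgrange's theorem [M], an elliptic operator with analytic coefficients on a connected non-compact manifold is surjective on smooth sections. Dually, $\Psi z=Bv$ with $v$ of compact support, and $v$ is smooth by ellipticity.

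Hence $\Phi u-v$ lies in the kernel of $B$ on $[\mathcal S\otimes W]^K$. So the germ of $\Phi u$ lies in a fixed finite-dimensional space. $\Box$

The topological dual of $\mathcal T^\bullet$ is the complex $C^\bullet$ with compactly supported distributions as coefficients. By the Dolbeault lemma for currents, its cohomology is again $H^*(\mathcal C)$. Lemma 5.1 shows that its coboundaries have finite codimension in their closure. The spaces are duals of Fréchet–Schwartz spaces, so the coboundaries are closed by the open mapping theorem.

By the closed range theorem the same holds for $\mathcal T^\bullet$. Therefore $H^q(\Gamma\backslash D,\mathcal E)$ is Hausdorff, and its dual is $H^{d-q}_c(\Gamma\backslash D,\mathcal E^\vee)$. Together with (6) this proves the theorem. $\Box$

*Proof of Corollary 1.3.* The complex attached to $\mathcal E$ has a single homology group $V$, in degree $s$. It is therefore homotopy equivalent to a shift of any projective resolution of $V$. By Theorem 1.2 and Lemma 2.1, $H^{s+p}(\Gamma\backslash D,\mathcal E)$ is infinite-dimensional exactly when the transposed resolution has infinite-dimensional cohomology in degree $p+1$.

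Choose a good filtration of $V$ and a finite filtered resolution by modules $P_W$ whose graded complex is a free resolution of $\operatorname{gr}V$ over $S(\mathfrak p)$. The graded complex of the transpose has cohomology
$$\operatorname{Ext}^j_{S(\mathfrak p)}(\operatorname{gr}V,S(\mathfrak p)).$$
Let $j_0$ be the codimension of the support of $\operatorname{gr}V$. These groups vanish for $j<j_0$. Their support has codimension $j_0$ for $j=j_0$, and larger codimension for $j>j_0$. By the spectral sequence of the filtration, the cohomology of the transposed resolution vanishes below degree $j_0$ and is infinite-dimensional in degree $j_0$.

It remains to check that $j_0=c+1$. The support in question is the associated variety $K_{\mathbb C}(\mathfrak u\cap\mathfrak p)$ of the discrete series. It is an orbit closure in the null cone of $\mathfrak p$, and the null cone is a hypersurface. The non-zero orbit closures of codimension greater than one are:

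- $\mathfrak p^\pm$ for $SU(m,1)$, $m\geq2$, of codimension $m$;
- the decomposable tensors in $\mathbb C^{2m}\otimes\mathbb C^2$ for $Sp(m,1)$, $m\ge2$, of codimension $2m-1$;
- the pure spinors in $\mathbb C^{16}$ for $F_{4(-20)}$.

The subspace $\mathfrak u\cap\mathfrak p$ has half the dimension of $\mathfrak p$. It lies in a variety of the first kind exactly when it equals $\mathfrak p^\pm$, and in one of the second kind exactly when it equals $\mathbb C^{2m}\otimes v$ for some $v$. These are the two special cases in the definition of $c$. The third kind does not occur, since linear spaces of pure spinors have dimension at most five. $\Box$

## 6 The relative de Rham complex

We turn to Theorem 1.4. If $\Gamma\backslash D$ is compact, finiteness is the Cartan–Serre theorem. So we assume that it is not compact. From now on $V$ denotes the rational vector space that carries the Hodge structures, and $G$ is the identity component of its real isometry group.

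Let $V^{p,q}$ be the non-zero Hodge component with the largest $p$. Then $p>q$. In even weight we normalize the sign of the form so that $(z,\bar z)>0$ on $V^{p,q}$. Points of $X$ are positive Lagrangian subspaces $x\subset V_{\mathbb C}$ in odd weight. In even weight they are complexified maximal positive subspaces of $V_{\mathbb R}$.

Let $D'\to D$ be the projective bundle of lines $\ell\subset V^{p,q}$. To a point of $D'$ we attach the pair $(x,\ell)$, where $x=\bigoplus_jV^{p-2j,q+2j}$. These pairs form a homogeneous manifold $\mathcal D$. The lines $\ell$ form an open $G$-orbit $D_1$ in a projective space or a quadric. We have equivariant submersions
$$D'\xrightarrow{\ \varrho\ }\mathcal D\xrightarrow{\ \pi\ }D_1 .$$
The composition $\pi\varrho$ is holomorphic, and $\Gamma$ acts freely and properly on $\mathcal D$. Let $\mathcal L$ be the tautological line bundle on $D_1$, and let $\mathcal F_k=\pi^{-1}\mathcal O(\mathcal L^k)$ be the topological inverse image.

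**Proposition 6.1** *For some $k$ the space $H^*(\Gamma\backslash\mathcal D,\mathcal F_k)$ is infinite-dimensional.*

This is proved in the next two sections. We compute the cohomology from the complex $\mathcal A^\bullet$ of smooth forms with values in $\pi^*\mathcal L^k$, modulo the ideal generated by the pull-backs of $(1,0)$-forms on $D_1$. The exterior derivative acts on $\mathcal A^\bullet$. By the Dolbeault and Poincaré lemmas this is a fine resolution of $\mathcal F_k$.

*Proof of Theorem 1.4.* Suppose that all homogeneous bundles on $\Gamma\backslash D$ have finite-dimensional cohomology. The higher direct images on $D$ of a homogeneous bundle on $D'$ are homogeneous. So the same finiteness holds on $\Gamma\backslash D'$.

As in the Penrose transform [BE], the relative holomorphic de Rham complex
$$\Omega^\bullet_{D'/D_1}\otimes(\pi\varrho)^*\mathcal L^k$$
resolves $\varrho^{-1}\mathcal F_k$, and its terms are homogeneous bundles. Hence $H^*(\Gamma\backslash D',\varrho^{-1}\mathcal F_k)$ is finite-dimensional.

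The fibre of $\varrho$ is a flag manifold of a compact group, so its Euler characteristic $\chi$ is positive. Form the analogue of $\mathcal A^\bullet$ on $D'$. Integration over the fibres against $\chi^{-1}$ times the vertical Euler form is a left inverse of $\varrho^*$. Thus $H^*(\Gamma\backslash\mathcal D,\mathcal F_k)$ is finite-dimensional, contrary to Proposition 6.1. $\Box$

## 7 Odd weight

Let $\dim V=2g$. Then $X$ is the Siegel space, and $\mathcal D$ is the projective bundle of the tautological bundle $\mathcal V$ on $X$. This makes $\mathcal D$ a complex manifold and $\pi$ a holomorphic map. We take $k=g$. We shall intersect a closed submanifold with compact ones, in the manner of Millson and Raghunathan [MR].

Fix a rational orthogonal splitting $V=V_1\oplus V_2$ with $\dim V_1=2$. The lines of $D_1$ that lie in $V_{1,\mathbb C}$ form a closed curve $\mathbb H\subset D_1$ of codimension $2g-2$. Its preimage $\pi^{-1}\mathbb H$ is the product of $\mathbb H$ and the Siegel space $X_2$ of $V_2$.

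The $\Gamma$-translates of this preimage form a locally finite family. They are disjoint or equal, because $\ell$ determines $V_{1,\mathbb C}=\ell\oplus\bar\ell$. We obtain a closed submanifold $W\subset\Gamma\backslash\mathcal D$. It maps onto an open modular curve $Y_1=\Gamma_1\backslash\mathbb H$, and it maps to $Y=\Gamma\backslash X$ by a finite algebraic immersion.

Let $\mathcal N$ be the normal bundle of $\mathbb H$ in $D_1$. The local cohomology of $\mathcal O(\mathcal L^g)$ along $\mathbb H$ is concentrated in degree $2g-2$, and it contains the sheaf $\mathcal O_{\mathbb H}(\mathcal L^g\otimes\det\mathcal N)$. Local cohomology commutes with inverse images under submersions. We therefore get a Gysin map
$$H^0(Y_1,\mathcal L^g\otimes\det\mathcal N)\longrightarrow H^{2g-2}(\Gamma\backslash\mathcal D,\mathcal F_g). \tag{7}$$
Followed by the map to the coherent cohomology of $\pi^*\mathcal L^g$, it gives the usual Gysin classes of $W$. We show that this composition has infinite rank.

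Fix $y\in Y_1$. Choose $w_0\in W$ over $y$ such that $V_2$ has no rational Hodge substructure isomorphic to $V_1$. This excludes only countably many proper analytic subsets of $X_2$. Let $x_0\in Y$ be the image of $w_0$. Then $w_0$ is the only point of $W$ that lies over both $y$ and $x_0$.

The line bundle $\omega=\det\mathcal V$ is ample on the Baily–Borel compactification of $Y$. The boundary has dimension $g(g-1)/2=\dim W-1$, and so do the fibres of $W\to Y_1$. Intersect $\dim W$ general hypersurfaces of large degree through $x_0$. By Bertini's theorem we obtain a smooth compact subvariety $Z_0\subset Y$ of dimension $g-1$. It is transversal to $W\to Y$, and it meets the fibre of $W$ over $y$ only at $w_0$.

Let $Z\subset\Gamma\backslash\mathcal D$ be the preimage of $Z_0$. It is compact, of dimension $2g-2$, and transversal to $W$. The bundle $K_Z\otimes\pi^*\mathcal L^{-g}$ is the pull-back of $K_{Z_0}\otimes\omega^{-1}$. By adjunction this is a high power of $\omega$, so it has a section that does not vanish at $w_0$.

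Restrict the Gysin class of a section $f$ to $Z$, multiply by this section, and integrate. The result is a finite sum
$$\sum_{w\in Z\cap W}c_wf(w),\qquad c_{w_0}\ne0 .$$
As a functional of $f$ it is a combination of point evaluations on $Y_1$ in which $y$ has a non-zero coefficient. On an open Riemann surface the point evaluations are linearly independent. Since $y$ was arbitrary, these functionals span an infinite-dimensional space. So (7) has infinite rank, and Proposition 6.1 holds in odd weight. $\Box$

## 8 Even weight

Let $(n_+,n_-)$ be the signature of $V$. Then $n_+\ge2$, and at least one of $n_\pm$ is even. Since $\Gamma$ is not cocompact, $V$ is isotropic over $\mathbb Q$. We first assume that the Witt index is at least two. Choose rational hyperbolic pairs $e,e'$ and $f,f'$, giving orthogonal splittings
$$V_{\mathbb R}=\langle e,e'\rangle\oplus V_1,\qquad V_1=\langle f,f'\rangle\oplus V_0 .$$
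Put $\psi=f'$ and $l=\dim V_1$.

For $u\in V_1$, let $n(u)$ be the unipotent isometry that fixes $e$, acts trivially on $e^\perp/e$, and sends $e'$ to $e'+u-\frac12(u,u)e$. These elements form a group $U$. Define isometries $n_1(v)$ of $V_1$, for $v\in V_0$, in the same way from $f,f'$. Let $N$ be the group generated by $U$ and the $n_1(v)$.

Let $A$ consist of the elements $a(\lambda,\mu)$, $\lambda,\mu>0$, which multiply $e,e',f,f'$ by $\lambda,\lambda^{-1},\mu,\mu^{-1}$ and fix $V_0$. Put
$$G_0=SO(V_0)^0,\qquad R=UAG_0,\qquad\Gamma'=\Gamma\cap UG_0,\qquad \Gamma_U=\Gamma\cap U,\qquad\Gamma_N=\Gamma\cap N.$$
By parity $V_0$ does not have signature $(1,1)$. Hence $\Gamma'$ is a lattice in $UG_0$.

A line in $D_1$ that is not orthogonal to $e$ is spanned by a unique vector
$$z=e'+\zeta-\tfrac12(\zeta,\zeta)e,\qquad\zeta\in V_{1,\mathbb C}.$$
So $z$ trivializes $\mathcal L$ on this chart. A point of $X$ is the image under $n(u)$ of the span of $e'+\frac12\lambda^2e$ and a maximal positive subspace $x_1\subset V_1$. The lines of the chart that it contains are given by
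$$\zeta=u+i\lambda(\xi_1+i\xi_2),\qquad\xi_1,\xi_2\in x_1,\quad\xi_1\perp\xi_2,\quad|\xi_1|^2=1+|\xi_2|^2 .$$
Fix a base point $x_*\in X$ with $u=0$ and $\lambda=1$, whose $x_1$ is spanned by $f'+\frac12f$ and a subspace of $V_0$. Let $\psi_x$ denote the orthogonal projection of $\psi$ to $x_1$. We define two submanifolds of $\mathcal D$:
$$\mathcal X=\{x\in Rx_*,\ \xi_2=0\},\qquad\mathcal Z=\{x\in Nx_*,\ \xi_1\in\mathbb R_{<0}\,\psi_x\}.$$
If $n_+=2$, only one sign of $\xi_1$ occurs in $\mathcal D$. In that case we change the signs of $f,f'$ if necessary, so that $\mathcal Z$ is not empty.

For $x=n(u)n_1(v)x_*$ a direct computation gives
$$|\psi_x|^2=\tfrac14+\tfrac12|v|^2+\tfrac14(v,v)^2, \tag{8}$$
where $|v|$ is the Euclidean norm defined by $x_*$. In particular $\psi_x\ne0$, and $(u,v,\xi_2)$ are coordinates on $\mathcal Z$. The manifold $\mathcal X$ has codimension $q=\dim V_0+n_+-2$. It meets $\mathcal Z$ transversally in the single $U$-orbit $v=0$, $\xi_2=0$.

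The connected group $R$ acts properly on $\mathcal D$ and cocompactly on the orientable manifold $\mathcal X$. An invariant metric and connection on the normal bundle give an $R$-invariant Thom form $\Theta$ of $\mathcal X$. We choose its support inside our chart and compact modulo $R$.

Let $m$ run through the positive integers such that $m(\gamma e',\psi)\in\mathbb Z$ for all $\gamma\in\Gamma'$. There are infinitely many of them. Define
$$\alpha_m=e^{2\pi im(\zeta,\psi)}z^k\,\Theta,\qquad\sigma_m=e^{-2\pi im(\zeta,\psi)}z^{-k}\,d\zeta_1\wedge\dots\wedge d\zeta_l .$$
Then $\alpha_m$ is a closed $\Gamma'$-invariant section of $\mathcal A^q$. We consider
$$c_m=\sum_{\gamma\in\Gamma'\backslash\Gamma}\gamma^*\alpha_m,\qquad I_m(\alpha)=\int_{\Gamma_U\backslash\mathcal Z}\sigma_m\wedge\alpha ,$$
where $\alpha$ is a $\Gamma_N$-invariant section of $\mathcal A^q$. The product $\sigma_m\wedge\alpha$ is a well-defined form, because $\sigma_m$ is pulled back from a holomorphic form of top degree on $D_1$. Norms of forms will be taken with respect to $G$-invariant metrics.

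**Lemma 8.1** *The integral $I_m$ converges absolutely and vanishes on differentials of $\Gamma_N$-invariant sections. If $\alpha$ is closed and $a=a(\lambda,\mu)$ with $\lambda\mu\ge1$, then*
$$|I_m(\alpha)|\le C\lambda^{-k}e^{-\lambda\mu}\sup_{a\mathcal Z}|\alpha| . \tag{9}$$

*Proof.* The image of $a\mathcal Z$ in $\Gamma_N\backslash\mathcal D$ is relatively compact, so invariant sections are bounded on it. We have
$$a^*\sigma_m=\lambda^{l-k}e^{-2\pi im\lambda\mu(\zeta,\psi)}z^{-k}\,d\zeta_1\wedge\dots\wedge d\zeta_l .$$
On $\mathcal Z$ the modulus of the exponential is $\exp(-2\pi m\lambda\mu|\xi_1||\psi_x|)$. By (8) it is at most
$$\exp\Big(-\pi m\lambda\mu\sqrt{(1+|v|^2)(1+|\xi_2|^2)}\Big).$$
The norm of the remaining factor and the volume element of $\mathcal Z$ are independent of $u$ and grow polynomially in $(v,\xi_2)$.

So the integral of $\sigma_m\wedge\alpha$ over $\Gamma_U\backslash a\mathcal Z$ converges, and Stokes' theorem applies without boundary terms at infinity. The integral therefore vanishes for exact $\alpha$, and is independent of $a$ for closed $\alpha$. To obtain (9), pull it back by $a$ and note that the covolume of $a^{-1}\Gamma_Ua$ is proportional to $\lambda^{-l}$. $\Box$

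**Lemma 8.2** *For large $k$ the series $c_m$ converges in the $C^\infty$-topology. Moreover $I_{m'}(c_m)=0$ for $m'\ne m$, and $I_m(c_m)\ne0$.*

*Proof.* Let $|\cdot|_x$ be the Euclidean norm defined by $x\in X$, and put
$$h(x)=|e|_x^{-1},\qquad t(x)=|e\wedge f|_x^{-1},\qquad t'(x)=|e\wedge f'|_x^{-1}.$$
On $\operatorname{supp}\Theta$ these functions are comparable to $\lambda$, $\lambda\mu$ and $\lambda/\mu$, where $(\lambda,\mu)$ is the $A$-coordinate of a nearby point of $Rx_*$. In particular $tt'\asymp h^2$ there. Computing $a^*\alpha_m$ as above, we find that every derivative of $\alpha_m$ is $O(h^ke^{Ct})$.

Let $\nu(x)$ be the number of $\gamma\in\Gamma$ that move $x$ by at most $2$. For $k>l$ and $T\ge1$ we claim that
$$\sum h(\gamma x)^k\le C\,\nu(x)\,T^k. \tag{10}$$
The sum is over those $\gamma\in\Gamma'\backslash\Gamma$ for which $\gamma x$ lies under $\operatorname{supp}\Theta$ and $t(\gamma x),t'(\gamma x)\le T$. Indeed, the unit balls about these points cover $\Gamma'\backslash X$ at most $\nu(x)$ times, and they stay within a bounded distance of $\Gamma'\backslash Rx_*$. Since $\Gamma'\backslash UG_0$ has finite volume, the sum is at most
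$$C\,\nu(x)\int_{\lambda\mu\le CT,\ \lambda/\mu\le CT}\lambda^{k-l}\,\frac{d\lambda\,d\mu}{\lambda\mu}.$$
This gives (10).

The $\Gamma$-orbits of $e\wedge f$ and $e\wedge f'$ lie in a lattice. So $t$ and $t'$ are bounded on the $\Gamma$-orbit of any compact set. Hence (10) proves that $c_m$ converges with all derivatives.

We split $c_m=c^{(0)}+c^{(1)}+c^{(2)}$ as follows:

- $c^{(2)}$ is the sum over those $\gamma$ that do not fix $e\wedge f$;
- $c^{(1)}$ is the sum over those that fix $e\wedge f$ but not $e$;
- $c^{(0)}$ is the sum over those that fix both.

Each part is closed and $\Gamma_N$-invariant, so we may apply (9) to each with a different choice of $a$. Since $\Gamma$ is neat, an element that preserves the line of $e$ or of $e\wedge f$ fixes that vector. In the estimates we may take $x=nax_*$ with $n$ in a fixed compact subset of $N$. For $\mu=\lambda^{\pm1}$ and $\lambda\geq 1$, counting integral matrices gives $\nu(x)\le C\lambda^{k_0}$, with $k_0$ independent of $k$. We take $k>\max(l,k_0)$.

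For $c^{(2)}$ let $\mu=\lambda\to\infty$. The operator $a$ has norm $O(\lambda^2)$ on $\Lambda^2V$, and norm $O(\lambda)$ on the quotient by the line of $e\wedge f$. Since $\gamma^{-1}(e\wedge f)$ is a non-zero lattice vector in this quotient, $t(\gamma x)\le C\lambda$. Also $t'(\gamma x)\le C\lambda^2$. By (10), $|c^{(2)}|\le C\lambda^Ce^{C\lambda}$ on $a\mathcal Z$. The factor $e^{-\lambda^2}$ in (9) forces $I_{m'}(c^{(2)})=0$.

For $c^{(1)}$ let $\mu=1/\lambda$ and $\lambda\to\infty$. Then $t(\gamma x)=t(x)$ is constant. The vector $\gamma^{-1}e$ is a lattice vector in $\langle e,f\rangle$ with non-zero $f$-component, so $h(\gamma x)\le C$. Hence $t'(\gamma x)\le C$ for all terms that contribute. Now (9) and (10) give $|I_{m'}(c^{(1)})|\le C\lambda^{k_0-k}$. So this integral vanishes as well.

We integrate $c^{(0)}$ term by term. An element $\gamma$ occurring in it induces an isometry $\gamma_1$ of $V_1=e^\perp/e$ that fixes $f$. The form $\gamma^*\alpha_m$ transforms under $U$ by the character $e^{2\pi im(u,\gamma_1^{-1}\psi)}$. As $\mathcal Z$ is $U$-invariant, the term contributes only if
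$$m\gamma_1^{-1}\psi=m'\psi. \tag{11}$$
Pairing with $f$ gives $m=m'$. Then $\gamma_1\psi=\psi$, and $\gamma\in\Gamma'$. The one remaining term is
$$I_m(\alpha_m)=\int_{\Gamma_U\backslash\mathcal Z}d\zeta_1\wedge\dots\wedge d\zeta_l\wedge\Theta=\pm\int_{\Gamma_U\backslash U}du\ne0,$$
by transversality and the defining property of the Thom form. $\Box$

By Lemmas 8.1 and 8.2 the classes of the $c_m$ are linearly independent in $H^q(\Gamma\backslash\mathcal D,\mathcal F_k)$.

It remains to treat Witt index one, where $V_1$ is anisotropic over $\mathbb Q$. The construction is the same, with the following data.

- $\psi\in V_1$ is a rational vector with $(\psi,\psi)\ge1$, and the subspace $x_{1*}$ of the base point contains $\psi$. For $n_+=2$ we choose the sign of $\psi$ as before.
- $A$ scales only $e$ and $e'$, so that $\mu=1$. The group $G_0$ is the stabilizer of $e,e',\psi$. The definitions of $R$, $\Gamma'$ and $\mathcal X$ are unchanged, and $\Gamma'$ is cocompact in $UG_0$.
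- In the definition of $\mathcal Z$ we require that $\lambda=1$ and $x_1\supset x_{1*}\cap\psi^\perp$, in place of $x\in Nx_*$.
- $\Gamma_N$ is replaced by the stabilizer of $e$ in $\Gamma$. It acts cocompactly on the level sets of $\lambda$.

The subspaces $x_1$ occurring in $\mathcal Z$ form a real hyperbolic space of dimension $n_--1$. On it $|\psi_x|=|\psi|\cosh r$, where $r$ is the distance from $x_{1*}$. This replaces (8), and Lemma 8.1 follows as before. Again $\mathcal Z$ meets $\mathcal X$ transversally in one $U$-orbit.

In Lemma 8.2 we take $t=t'=h$. The integral that proves (10) becomes $\int_0^{CT}\lambda^{k-l}\,d\lambda/\lambda$. If $\gamma$ does not fix $e$, then $h(\gamma x)$ is bounded on $a\mathcal Z$ as $\lambda\to\infty$. So these terms contribute nothing, by (9) and (10). If $\gamma$ fixes $e$, comparing norms in (11) gives $m=m'$ and $\gamma\in\Gamma'$.

The classes of the $c_m$ are therefore linearly independent in this case too. Proposition 6.1, and with it Theorem 1.4, is proved. $\Box$

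## References

[BE] R. Baston, M. Eastwood, *The Penrose transform*, Oxford University Press, 1989.

[BM] R. Bruggeman, R. Miatello, Generalized Poincaré series for $SU(2,1)$, arXiv:2106.14200.

[BO] U. Bunke, M. Olbrich, Cohomological properties of the smooth globalization of a Harish-Chandra module, arXiv preprint, 1995.

[Ca] H. Carayol, Cohomologie automorphe et compactifications partielles de certaines variétés de Griffiths–Schmid, *Compos. Math.* 141 (2005).

[C] W. Casselman, Canonical extensions of Harish-Chandra modules to representations of $G$, *Canad. J. Math.* 41 (1989).

[CHM] W. Casselman, H. Hecht, D. Miličić, Bruhat filtrations and Whittaker vectors for real groups, *Proc. Sympos. Pure Math.* 68 (2000).

[CO] W. Casselman, M. S. Osborne, The $\mathfrak n$-cohomology of representations with an infinitesimal character, *Compositio Math.* 31 (1975).

[GR] H. Garland, M. S. Raghunathan, Fundamental domains for lattices in ($\mathbb R$-)rank 1 semisimple Lie groups, *Ann. of Math.* 92 (1970).

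[GRT] P. Griffiths, C. Robles, D. Toledo, Quotients of non-classical flag domains are not algebraic, *Algebr. Geom.* 1 (2014).

[GS] P. Griffiths, W. Schmid, Locally homogeneous complex manifolds, *Acta Math.* 123 (1969).

[HC] Harish-Chandra, *Automorphic forms on semisimple Lie groups*, Lecture Notes in Math. 62, Springer, 1968.

[KS] M. Kashiwara, W. Schmid, Quasi-equivariant $\mathcal D$-modules, equivariant derived category, and representations of reductive Lie groups, in *Lie theory and geometry*, Birkhäuser, 1994.

[KU] K. Kato, S. Usui, *Classifying spaces of degenerating polarized Hodge structures*, Ann. of Math. Studies 169, 2009.

[La] K.-W. Lan, Higher Koecher's principle, *Math. Res. Lett.* 23 (2016).

[M] B. Malgrange, Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution, *Ann. Inst. Fourier* 6 (1956).

[MW] R. Miatello, N. Wallach, Automorphic forms constructed from Whittaker vectors, *J. Funct. Anal.* 86 (1989).

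[MR] J. Millson, M. S. Raghunathan, Geometric construction of cohomology for arithmetic groups I, *Proc. Indian Acad. Sci. Math. Sci.* 90 (1981).

[N] K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, *Ann. of Math.* 59 (1954).

[S] W. Schmid, *Homogeneous complex manifolds and representations of semisimple Lie groups*, thesis, Berkeley, 1967.

[W] N. Wallach, *Real reductive groups I, II*, Academic Press, 1988, 1992.

[WaW] N. Wallach, J. Wolf, Completeness of Poincaré series for automorphic forms associated to the integrable discrete series, in *Representation theory of reductive groups*, Birkhäuser, 1983.

[WW] R. O. Wells, J. Wolf, Poincaré series and automorphic cohomology on flag domains, *Ann. of Math.* 105 (1977).

[Wi] F. Williams, On the finiteness of the $L^2$ automorphic cohomology of a flag domain, *J. Funct. Anal.* 72 (1987).
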